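# A short proof of the quasi-ideal model theorem, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq and Ng proved that every continuous Yoneda-complete quasi-metric space has a quasi-ideal model. We give a one-page proof from two textbook facts of domain theory. The proof applies to every $G_\delta$ subspace of a continuous dcpo, and a small variation shows that these are exactly the spaces with a quasi-ideal model. We also show that $\omega_1$ has such a model but admits no continuous Yoneda-complete quasi-metric. This answers the questions that close their paper.

## 1. Statement and previous work

A *quasi-metric* on $X$ is a map $d\colon X\times X\to[0,\infty]$ that satisfies the triangle inequality and has $d(x,y)=d(y,x)=0$ exactly when $x=y$. The *formal balls* form the poset $\mathbf B(X,d)=X\times[0,\infty)$, ordered by
$$(x,r)\le(y,s)\iff d(x,y)\le r-s .$$
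We identify $x$ with $(x,0)$. The *$d$-Scott topology* on $X$ is the topology induced by the Scott topology of $\mathbf B(X,d)$.

The space is *continuous Yoneda-complete* if $\mathbf B(X,d)$ is a continuous dcpo. This is the definition in [7, Definition 7.4.72] and [5]. The original enriched-categorical definition implies it [11, Theorem 9.1], and the proof in [9] starts from this same property.

A *quasi-ideal domain* is an algebraic dcpo in which every element below a finite element is finite. It is a *quasi-ideal model* of a space $X$ if its subspace of non-finite elements, in the Scott topology, is homeomorphic to $X$.

Let $Y$ be a continuous dcpo and $X\subseteq Y$. A set $B\subseteq Y$ is a *local basis* for $X$ if, for each $x\in X$, the set
$$B_x=\{b\in B: b\ll x\}$$
is directed with supremum $x$. Every basis of $Y$ is a local basis, including $Y$ itself.

**Theorem 1** (Goubault-Larrecq and Ng [9, Theorem 8.15, Propositions 8.14 and 8.17]). *Every continuous Yoneda-complete quasi-metric space $X,d$ has a quasi-ideal model in its $d$-Scott topology. Given a local basis $B\subseteq\mathbf B(X,d)$, the model can be taken to have at most $\max(|B|,\aleph_0)$ finite elements. In particular, countably many suffice if $\mathbf B(X,d)$ is $\omega$-continuous.*

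The paper [9] announces five results without ranking them. We take Theorem 1 as its main theorem, since it is the last of them and the subject of the paper's open problems. The result on sobriety and Choquet-completeness follows from our construction (Corollary 3). The other three, on center points, Lipschitz approximation and retracts, are independent of Theorem 1 and are not treated here.

### Previous work

The only proof of Theorem 1 that I know is the one in [9]; the same construction appears in [8]. It adapts Martin's construction of ideal models [12] and puts a new order, defined by two clauses, on a set of formal balls. Five lemmas and two propositions then establish directed completeness, approximation, the description of the finite elements, and the topology. Directed completeness and finiteness each require a three-way case analysis. Approximation uses a recursion over finite subsets and the axiom of choice.

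Two neighbouring lines of work treat restricted classes of spaces.

* Martin [12] and Bennett and Lutzer [2] construct models for $G_\delta$ subspaces of spaces of maximal points. These spaces are $T_1$.
* De Brecht [3, Theorem 53] represents quasi-Polish spaces by the non-principal ideals of countable posets. The later arguments in [4, Theorem 3] and [6, Propositions 1 and 2] order pairs consisting of a finite set and a counter, using an enumeration of the base. These spaces are countably based.

Neither line covers Theorem 1, whose spaces include all continuous dcpos.

Finally, de Brecht, Goubault-Larrecq, Jia and Lyu [5] call a space *domain-complete* if it is homeomorphic to a $G_\delta$ subspace of a continuous dcpo. They show that such spaces are sober and convergence Choquet-complete.

### What is new

Section 2 gives a short proof of Theorem 1 that uses no result of [9]. We attach a counter to each basis element and take the ideal completion. The counter is borrowed from [4, 6]. The relevance of an ideal completion is noted in [9] before Lemma 8.9, but the proof there does not take that route.

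The combination removes each of the laborious steps:

| Task | In [9] | Here |
|---|---|---|
| Directed completeness | case analysis | holds in any ideal completion |
| Finite elements | case analysis | the ideals with bounded counter |
| Approximation | recursion with choice | one finite intersection of open sets |
| Radii of suprema | standard spaces and $d$-limits | one translation of radii |

The proof also gives more. Theorem 5 shows that the spaces with a quasi-ideal model are exactly the domain-complete spaces. Theorem 6 shows that the literal converse of Theorem 1 fails. To my knowledge both are new.

## 2. The proof

An *ideal* of a poset is a non-empty directed lower set. We use two textbook facts [1, Chapter 2].

* **(F1)** In a continuous dcpo, each set ${\Uparrow}b=\{y: b\ll y\}$ is Scott-open.
* **(F2)** The ideals of a poset $P$, ordered by inclusion, form an algebraic dcpo $\mathrm{Idl}(P)$. Its finite elements are the principal ideals. The sets $[p]=\{I: p\in I\}$, for $p\in P$, form a base of its Scott topology.

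**Theorem 2.** *Let $X$ be a $G_\delta$ subspace of a continuous dcpo $Y$, and let $B$ be a local basis for $X$. Then $X$ has a quasi-ideal model whose finite elements are indexed by a subset of $B\times\mathbb N$.*

*Proof.* Since $B_x$ is directed with supremum $x$,
$$\text{every Scott-open neighbourhood of a point }x\in X\text{ meets }B_x. \tag{$*$}$$
Write $X=\bigcap_n W_n$, where $Y=W_0\supseteq W_1\supseteq\cdots$ are Scott-open. Define
$$P=\{(b,n)\in B\times\mathbb N: b\in W_n\},\qquad (b,m)<(c,n)\iff b\ll c\ \text{ and }\ m<n .$$
This is a strict partial order, so its reflexive closure makes $P$ a poset. Call $n$ the *level* of $(b,n)$. We show that $\mathrm{Idl}(P)$ is the required model, through the map
$$x\longmapsto I_x=\{(b,m)\in P: b\ll x\}.$$

**Step 1: $\mathrm{Idl}(P)$ is quasi-ideal.** A principal ideal has bounded levels. Conversely, if an ideal has bounded levels, an element of greatest level is maximal in it, and hence greatest by directedness. So the finite elements of $\mathrm{Idl}(P)$ are the ideals with bounded levels. This property passes to smaller ideals.

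**Step 2: each $I_x$ is a non-principal ideal, and it determines $x$.** Clearly $I_x$ is a lower set. Let $F\subseteq I_x$ be finite, possibly empty, and let $n$ exceed all levels in $F$. By (F1), the set
$$W_n\cap\bigcap_{(b,m)\in F}{\Uparrow}b$$
is an open neighbourhood of $x$. By $(*)$ it contains some $c\in B_x$. Then $(c,n)\in I_x$ is an upper bound of $F$. Thus $I_x$ is an ideal with unbounded levels. Since $W_0=Y$, its set of first coordinates is $B_x$, whose supremum is $x$.

**Step 3: each non-principal ideal $I$ is some $I_x$.** The first coordinates of $I$ form a directed subset of $Y$. Let $x$ be its supremum. Each $(c,n)\in I$ gives $x\ge c\in W_n$, and these levels $n$ are unbounded. So $x\in X$.

Fix $(b,m)\in P$. The elements of $I$ of level greater than $m$ are cofinal in $I$.

* If $(b,m)\in I$, it lies below one such element $(c,n)$. Then $b\ll c\le x$, so $(b,m)\in I_x$.
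* If $(b,m)\in I_x$, the open set ${\Uparrow}b$ contains $x$, so it contains the first coordinate of one such element $(c,n)$. Then $(b,m)<(c,n)$, so $(b,m)\in I$.

**Step 4: the topologies agree.** We now have a bijection from $X$ onto the non-principal ideals, and
$$I_x\in[(b,m)]\iff x\in{\Uparrow}b .$$
Every $b\in B$ occurs in $P$ at level $0$. The sets $X\cap{\Uparrow}b$, for $b\in B$, form a base of $X$ by (F1) and $(*)$. So the bijection matches this base with the one given by (F2), and is a homeomorphism. ∎

*Proof of Theorem 1.* For $n\ge1$, let $W_n$ be the set of formal balls of radius less than $1/n$. Then $X=\bigcap_n W_n$, so by Theorem 2 it suffices to show that $W_n$ is Scott-open.

It is an upper set, because radii weakly decrease along the order. Suppose a directed family $(x_i,r_i)_i$ misses $W_n$. The order depends on the radii only through their differences, so the balls $(x_i,r_i-1/n)$ also form a directed family. It has an upper bound $(z,t)$, since $\mathbf B(X,d)$ is a dcpo. Then $(z,t+1/n)$ is an upper bound of the original family, and it lies outside the upper set $W_n$. Hence the supremum of that family lies outside $W_n$ too. ∎

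This completes the proof of the main theorem. Nothing below is needed for it.

## 3. Two further results of [9]

In round $n$ of the *strong Choquet game*, player $\beta$ chooses a point and an open neighbourhood $V_n$ of it, with $V_n\subseteq U_{n-1}$ if $n>0$. Player $\alpha$ answers with an open neighbourhood $U_n\subseteq V_n$ of that point. A space is *convergence Choquet-complete* if $\alpha$ can ensure that the sets $U_n$ form a neighbourhood base at some point. Such spaces are Baire [7, Theorem 7.6.8].

**Corollary 3** ([5]; [9, Section 4] for quasi-metric spaces). *Every domain-complete space is sober and convergence Choquet-complete. In particular, this holds for the spaces of Theorem 1.*

*Proof.* Identify the space with the $T_0$ space of non-principal ideals of $P$, and restrict the sets $[p]$ to it.

Let $C$ be an irreducible closed set, and let $J=\bigcup C$. Then $p\in J$ exactly when $[p]$ meets $C$. The set $J$ is a lower set with unbounded levels. It is directed: if $p,q\in J$, irreducibility gives an ideal in $C\cap[p]\cap[q]$, and this ideal contains an upper bound of $p$ and $q$. So $J$ is a point whose basic neighbourhoods are exactly the basic open sets meeting $C$. Its closure is therefore $C$.

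In the game, suppose $\beta$ plays $I_n\in V_n$. Player $\alpha$ picks $p_n\in I_n$ with $[p_n]\subseteq V_n$ and, if $n>0$, with $p_n>p_{n-1}$, and plays $U_n=[p_n]$. This is possible because $I_n$ is a non-principal ideal that contains $p_{n-1}$ when $n>0$. The chain $(p_n)_n$ generates a non-principal ideal, at which the sets $[p_n]$ form a neighbourhood base. ∎

A space is *quasi-Polish* if its topology is countably based and is the open ball topology of a Smyth-complete quasi-metric $d$. The next corollary uses the same two outside results as [9]:

* For Smyth-complete $d$, the poset $\mathbf B(X,d)$ is a continuous dcpo in which $(x,r)\ll(y,s)$ exactly when $d(x,y)<r-s$ (Romaguera and Valero [13]).
* If the open ball topology is countably based, some countable set $E$ is dense for the metric $\max(d(x,y),d(y,x))$ (Künzi; see [3, Proposition 13]).

**Corollary 4** ([9, Theorem 8.18]). *Every quasi-Polish space has a quasi-ideal model with countably many finite elements.*

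*Proof.* The set $X\cap{\Uparrow}(x,r)$ is the open ball with center $x$ and radius $r$, so the open ball and $d$-Scott topologies agree. Given $(x,r)\ll(y,s)$, put $\varepsilon=(r-s-d(x,y))/3$. Choose $z\in E$ with $d(y,z),d(z,y)<\varepsilon$, and a rational $t$ with $s+\varepsilon<t<s+2\varepsilon$. Then $(x,r)\ll(z,t)\ll(y,s)$. Hence $E\times\mathbb Q_{>0}$ is a countable basis of $\mathbf B(X,d)$, and Theorem 1 applies. ∎

As in [9], the converse of Corollary 4 is contained in [3, Theorem 53].

## 4. Which spaces have a quasi-ideal model?

The conclusion of [9] asks this question, and asks whether Theorem 1 has a converse. For ideal domains, a precursor of the implication (1)⇒(3) below appears in [8].

**Theorem 5.** *For a topological space $X$, the following are equivalent.*

1. *$X$ has a quasi-ideal model.*
2. *$X$ is homeomorphic to the subspace of non-finite elements of a continuous dcpo.*
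3. *$X$ is domain-complete.*

*Proof.* (1)⇒(2) is trivial, and (3)⇒(1) is Theorem 2.

For (2)⇒(3), let $X$ be the set of non-finite elements of a continuous dcpo $Y$. Write $b\prec y$ if $b\ll y$ and $b\ne y$. This relation has the following properties.

* It is transitive and contained in $\le$.
* Each set $\{y:b\prec y\}={\Uparrow}b\setminus{\downarrow}b$ is Scott-open.
* For $x\in X$, the set $\{b:b\prec x\}=\{b:b\ll x\}$ is directed with supremum $x$.

These are the only properties of $\ll$ used in Steps 1–4. Run those steps with $\prec$ in place of $\ll$, with $B=Y$, and with $W_n=Y$ for all $n$.

The only inference that needs a new justification is "$x\in X$" in Step 3. If $x$ were finite, then $x\le b$ for some $(b,m)\in I$. Any $(c,n)\in I$ strictly above $(b,m)$ would give $x\le b<c\le x$, which is impossible.

So $X$ is homeomorphic to the space of ideals of $P$ with unbounded levels. That space is
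$$\bigcap_{n}\ \bigcup_{(b,m)\in P,\ m\ge n}[(b,m)],$$
a $G_\delta$ subset of the algebraic dcpo $\mathrm{Idl}(P)$. ∎

This class is strictly larger than the class in Theorem 1. To show this we use two standard facts [10, Chapter 8]. A countable intersection of closed unbounded (*club*) subsets of $\omega_1$ is club. By Fodor's lemma, a function satisfying $f(\alpha)<\alpha$ on a stationary subset of $\omega_1$ is constant on a stationary, hence unbounded, subset.

**Theorem 6.** *The space $\omega_1$ with the order topology has a quasi-ideal model. Its topology is not the $d$-Scott topology of any continuous Yoneda-complete quasi-metric.*

*Proof.* **The model.** For each $\alpha<\omega_1$, fix a decreasing base of open neighbourhoods $U(\alpha,n)\subseteq[0,\alpha]$, $n\in\mathbb N$. Order $P=\omega_1\times\mathbb N$ by
$$(\alpha,m)<(\beta,n)\iff m<n\ \text{ and }\ U(\beta,n)\subseteq U(\alpha,m).$$
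Step 1 applies, so $\mathrm{Idl}(P)$ is quasi-ideal. Note that first coordinates weakly decrease along this order.

The chain $(\xi,n)_{n\in\mathbb N}$ generates the non-principal ideal $I_\xi=\{(\alpha,m):\xi\in U(\alpha,m)\}$, whose least first coordinate is $\xi$. Conversely, let $I$ be a non-principal ideal, and take $(\xi,k)\in I$ with $\xi$ least. The elements of $I$ above $(\xi,k)$ all have first coordinate $\xi$. They are cofinal in $I$ and have unbounded levels, so $I=I_\xi$.

The bijection $\xi\mapsto I_\xi$ matches $U(\alpha,m)$ with $[(\alpha,m)]$, so it is a homeomorphism.

**No such quasi-metric exists.** Suppose $d$ is one. Fix $n\ge1$, and let $W_n$ be as in the proof of Theorem 1. For each $\alpha$, take a Scott-open set $V$ with $V\cap\omega_1=[0,\alpha]$. By $(*)$ there is a ball $(y_\alpha,r_\alpha)\ll(\alpha,0)$ in $V\cap W_n$. Since $V$ is an upper set,
$$y_\alpha\le\alpha,\qquad d(y_\alpha,\alpha)\le r_\alpha<1/n,\qquad d(y_\alpha,\beta)>r_\alpha\ \text{ for all }\beta>\alpha .$$

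If $\alpha<\beta$ and $y_\alpha=y_\beta$, it follows that $r_\alpha<r_\beta$. There is no strictly increasing $\omega_1$-sequence of reals, so the map $\alpha\mapsto y_\alpha$ has countable fibres. By Fodor's lemma, $y_\alpha=\alpha$ on a club $C_n$. For $\alpha\in C_n$, the set $\{\beta:d(\alpha,\beta)<1/n\}$ contains $\omega_1\cap{\Uparrow}(\alpha,r_\alpha)$, so it is a neighbourhood of $\alpha$.

Let $C$ be the club $\left(\bigcap_n C_n\right)\setminus\{0\}$. For $\alpha\in C$ and $n\ge1$, choose $f_n(\alpha)<\alpha$ such that
$$d(\alpha,\beta)<1/n\quad\text{whenever } f_n(\alpha)<\beta\le\alpha. \tag{$**$}$$
By Fodor's lemma, $f_n$ takes a constant value $\gamma_n$ on an unbounded set $S_n\subseteq C$. Choose $\gamma<\omega_1$ greater than every $\gamma_n$. Then choose $\gamma<\alpha_1<\alpha_2<\cdots$ with $\alpha_n\in S_n$, and put $\alpha=\sup_n\alpha_n\in C$.

By $(**)$ we have $d(\alpha_n,\gamma)<1/n$ and $d(\alpha,\alpha_n)\to0$. The triangle inequality gives $d(\alpha,\gamma)=0$, that is, $(\alpha,0)\le(\gamma,0)$. So every $d$-Scott open set containing $\alpha$ contains $\gamma$. But the interval $(\gamma,\alpha]$ is open and does not contain $\gamma$, a contradiction. ∎
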